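\documentclass[pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\av}[1]{\langle{#1}\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title{Nonperturbative single-branch theory of the dilute Rashba Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study three-dimensional fermions with Rashba spin-orbit coupling and a bounded, finite-range repulsion. A renormalized single-branch description of the repulsive gas has been known to second order in the coupling. We prove that a single-branch theory gives the exact leading low-density energy at every coupling strength, with no assumption on the nature or the stability of the ground state. The theory contains no cutoff. It is the Hartree theory of a continuum of two-dimensional Fermi gases, one for each point of the Rashba ring, coupled by the exact zero-energy T-matrix. We then prove that its Pomeranchuk instability, in whichever angular channel it occurs, is preempted by spatially modulated states. There are therefore repulsive potentials for which the normal state is linearly stable, and yet no homogeneous Fermi sea gives the correct energy, even to leading order in the density.
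\end{abstract}
\maketitle

\section{Introduction}

Laser-induced gauge fields make it possible to couple the spin of a neutral atom to its motion \cite{Dalibard,Lin}. For coupling of the Rashba type, the minimum of the dispersion is a ring, and a dilute Fermi gas occupies a thin torus in the lower helicity branch. One would like to describe the gas with this branch alone. Simply dropping the upper branch produces a spurious ultraviolet logarithm \cite{Yang,Gopalakrishnan}, which is absent from the full two-body T-matrix of Ozawa and Baym \cite{Ozawa}.

Maldonado-Mundo, \"Ohberg and Valiente \cite{MOV} removed the logarithm by matching a momentum-dependent single-branch coupling to that T-matrix. They showed that the energy of the normal Fermi sea is then finite through second order in the coupling. Their work leaves open whether such a theory is valid beyond perturbation theory, and whether the normal sea is the right state to expand about. Diluteness does not settle these questions. In the ordinary Fermi gas the interaction becomes a small correction as the density $\rho$ decreases \cite{LSS,FGHP,GHNS}. Here the kinetic and interaction energies are both of order $\rho^2$. In the related two-dimensional problem, variational and mean-field studies predict several states of broken symmetry \cite{Berg,MHOV,Ruhman}.

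We answer both questions in the dilute limit. For every bounded, finite-range repulsion we prove that the ground-state energy density is
\be
e(\rho)=\frac{\rho^2}{8m\lambda|w|}+o(\rho^2),
\ee
where $m$ is the mass, $\lambda$ is the radius of the ring and $\hbar=1$. The number $w$ is the infimum per unit volume of the single-branch functional in Eq.~(\ref{F}), which depends on the potential only through the forward T-matrix on the ring. We also prove that the minimization cannot in general be restricted to homogeneous states.

Several of our tools have precedents. We complete squares with the scattering solution, as in Ref.~\cite{GHNS}, and correlate the trial state with a unitary operator, as in Ref.~\cite{FGHP}. We derive mean-field theory by conditioning on measurements, an idea from quantum de Finetti theorems \cite{BH}. The functional resembles the density-matrix theory of atoms in strong magnetic fields \cite{LSY}. The modulated states use the vanishing of static fermion loops found by Feldman, Kn\"orrer, Sinclair and Trubowitz \cite{FKST,NM}. They are related to the failure of the semiclassical Lieb--Thirring constant in two dimensions; see Ref.~\cite{FGL}.

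\section{Single-particle spectrum}

From now on $\hbar=2m=\lambda=1$ and $\int_p=\int d^3p/(2\pi)^3$. The one-body Hamiltonian is
\be
h=p^2+1+2(\sigma_xp_x+\sigma_yp_y).
\ee
Its upper branch lies at energies of at least $1$. The lower branch has dispersion and spinor
\be
\epsilon(p)=(p_\perp-1)^2+p_z^2,\qquad
\ket{\theta_p}=\frac{\ket{\uparrow}-e^{i\theta_p}\ket{\downarrow}}{\sqrt2},
\ee
where $p_\perp$ and $\theta_p$ are the polar coordinates of $(p_x,p_y)$. The energy vanishes on the ring $e_\theta=(\cos\theta,\sin\theta,0)$. We write $a_p$ for the two-component annihilation operator and $c_p$ for its lower-branch component.

We call a pair $(p,p')$ \emph{ordered} if $(p\times p')_z>0$. If $0<Q_\perp<2$, the in-plane part of $Q$ equals $e_\theta+e_{\theta'}$ for exactly one ordered pair, which depends smoothly on $Q$. The unit circles centered at the origin and at $e_\theta+e_{\theta'}$ cross transversally. Every ordered pair with $p+p'=Q$ therefore satisfies
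\be
|p-e_\theta|^2+|p'-e_{\theta'}|^2\le C[\epsilon(p)+\epsilon(p')],\label{geom}
\ee
uniformly for $Q_\perp$ in compact subsets of $(0,2)$. Low-energy collisions at such $Q$ are thus forward collisions, up to exchange.

\section{Free Fermi gas}

At chemical potential $\mu<1$ the free gas has $\rho=\mu/4\pi$ and $e=2\pi\rho^2$. By the same counting of states, the field restricted to $h\le\Lambda<1$ obeys the Pauli bound
\be
\|a_{\le\Lambda}(x)\|^2\le\Lambda/4\pi.\label{pauli}
\ee

These are the formulas of a spinless gas in two dimensions, for the following reason. Put $\kappa=\sqrt\mu$, $X=\kappa x$ and $p=e_\theta+\kappa k$. Let $Y$ and $k_Y$ be the components of $X$ and $k$ along the tangent to the ring at $e_\theta$. Let $k_\parallel$ be the component of $k$ in the plane spanned by $e_\theta$ and the $z$ axis. Introduce the angular windows
\be
\chi_\theta(p)=\kappa^{-3/8}\chi\big((\theta_p-\theta)/\kappa^{3/4}\big),\qquad
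\int d\theta\,\chi_\theta(p)^2=1,
\ee
with $\chi$ real, smooth and compactly supported. Inside a window, for bounded $k_\parallel$ and $\mu\to0$,
\be
\epsilon(p)=\mu[k_\parallel^2+o(1)],\qquad \theta_p-\theta=\kappa k_Y+O(\kappa^{7/4}).\label{flat}
\ee
For bounded $q$ it follows that
\be
\int d\theta\,\chi_\theta(p)\chi_\theta(p+\kappa q)=1+o(1),\qquad
\int\frac{dk_Y}{2\pi}\chi_\theta(p)\chi_\theta(p+\kappa q)=\frac{1+o(1)}{2\pi\kappa}.\label{window}
\ee
At $q=0$ the second formula remains true if the integrand is first maximized over bounded $k_\parallel$. Since the energy does not depend on $k_Y$, each value of $(\theta,Y)$ labels a planar Fermi gas.

\section{Effective interaction}

The many-body Hamiltonian is
\be
H=T+V=\sum_ih_i+\sum_{i<j}v(x_i-x_j).
\ee
We assume that $v\ge0$ is radial, bounded and compactly supported, with $\int v>0$. Its height and range are arbitrary.

\subsection{Variational definition}

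At total momentum $Q$ and relative momentum $k$, a pair has kinetic energy
\be
K_Q=h(Q/2+k)\otimes1+1\otimes h(Q/2-k).
\ee
Two lower-branch fermions have the relative wave function
\be
\Phi_{pp'}(r)=\frac{e^{i(p-p')\cdot r/2}\ket{\theta_p}\ket{\theta_{p'}}
-e^{-i(p-p')\cdot r/2}\ket{\theta_{p'}}\ket{\theta_p}}{\sqrt2}.
\ee
We write $\Phi_Q$ when $(p,p')$ is the ordered pair on the ring determined by $Q$. For $Q=e_\theta+e_{\theta'}$ with $0<Q_\perp<2$, define
\be
U(\theta-\theta')=\inf_\varphi\Big\{\av{\varphi,K_Q\varphi}+\int v|\Phi_Q-\varphi|^2\Big\},\label{primal}
\ee
where $\varphi$ runs over four-component Schwartz functions. Rotation and exchange symmetry make $U$ an even function of $\theta-\theta'$. We also regard it as a function of $Q_\perp=2|\cos[(\theta-\theta')/2]|$. The choice $\varphi=0$ gives $0\le U\le2\int v$.

\subsection{Relation to the T-matrix}

Let $k_0=(e_\theta-e_{\theta'})/2$. Equation (\ref{geom}) gives
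\be
K_Q^{-1}\le C\big(|k-k_0|^{-2}+|k+k_0|^{-2}\big).\label{green}
\ee
These singularities are integrable. Hence $\sqrt vK_Q^{-1}\sqrt v$ is bounded and norm continuous in the angles. Minimizing Eq.~(\ref{primal}) in the variable $K_Q^{1/2}\varphi$, we find
\begin{align}
U&=\big\langle\sqrt v\,\Phi_Q,(1+\sqrt vK_Q^{-1}\sqrt v)^{-1}\sqrt v\,\Phi_Q\big\rangle=\max_\psi D_Q[\psi],\label{dual}\\
D_Q[\psi]&=2\re\av{v\psi,\Phi_Q}-\av{\psi,v\psi}-\av{v\psi,K_Q^{-1}v\psi}.
\end{align}
Both $\varphi$ and $\psi$ may be taken antisymmetric under exchange.

Thus $U$ is the forward element of the zero-energy T-matrix, with all helicity channels and all orders in $v$ included. It is continuous and strictly positive on $(0,\pi)$. Its counterpart for a contact interaction of scattering length $a$ is $8\pi a\sin^2(\theta/2)/[1+a(A+B)]$, where $A$ and $B$ are the functions of Ref.~\cite{Ozawa} in the notation of Ref.~\cite{MOV}.

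\section{Interacting Fermi gas}

\subsection{The exact single-branch functional}

A state $\Gamma$ of the single-branch theory is a measurable family of one-body density matrices $0\le\Gamma_{\theta,Y}\le1$. Each acts on scalar functions on the plane labelled by $(\theta,Y)$. For fixed $\theta$ these planes fill space, so the diagonals define a density $n_\theta(X)$. We use the notation
\be
(f,g)=\int\frac{d\theta}{2\pi}\int d^3X\,f_\theta g_\theta,\qquad
(Un)_\theta=\int\frac{d\theta'}{2\pi}U(\theta-\theta')n_{\theta'}.
\ee
With $\Delta$ the planar Laplacian, set
\be
\mathcal F_U[\Gamma]=\int\frac{d\theta}{2\pi}\int dY\,\tr(-\Delta-1)\Gamma_{\theta,Y}+\frac12(n,Un).\label{F}
\ee
Let $w=w[U]$ be the infimum of $\mathcal F_U[\Gamma]/L^3$ over all $L$ and all $\Gamma$ supported in a cube of side $L$. By tiling, this infimum is approached as $L\to\infty$.

Let $\omega(\mu)$ be the ground-state energy of $H-\mu N$ per unit volume in the thermodynamic limit, so that $e(\rho)=\sup_\mu[\mu\rho+\omega(\mu)]$.

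\medskip\noindent\textbf{Theorem 1.} \emph{For every potential $v$ as above, as $\mu\downarrow0$ and $\rho\downarrow0$,}
\be
\omega(\mu)=w\mu^2+o(\mu^2),\qquad e(\rho)=\frac{\rho^2}{4|w|}+o(\rho^2).\label{main}
\ee

The second formula is the Legendre transform of the first, which we prove in the rest of this section. We need two standard tools.

The first is the planar Lieb--Thirring inequality \cite{LT}. It states that $\tr(-\Delta)\Gamma\ge c\int n^2$ whenever $0\le\Gamma\le1$, with a universal $c>0$. It shows that $\mathcal F_U\le0$ implies $(n,n)\le CL^3$. Thus $w$ is finite, and for nonnegative kernels
\be
|w[U]-w[u]|\le C\|U-u\|_{L^1}.\label{lip}
\ee
Also $w<0$, as Eq.~(\ref{iso}) below shows.

The second is geometric localization \cite{Lewin}. Cutting a state with a function $0\le j\le1$ turns its one-body density matrix $\gamma$ into $j\gamma j$ and multiplies its pair density by $j(x)^2j(y)^2$. Suppose that $\sum_ij_i^2=1$. Because $v\ge0$, the interaction energies of the pieces sum to at most the original one. Their kinetic energies sum to the original one plus $\int\rho(x)\sum_i|\nabla j_i|^2$. In particular, a cut on unit scale in $X$ costs at most $C\mu$ for each particle in the region $j\ne1$. States $\Gamma$ can be cut in the same way.

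Let $\Omega_L$ be the lowest energy of $H-\mu N$ in a Dirichlet cube of side $L/\kappa$. Let $\Psi$ be a minimizer with definite $N$. Since $\Omega_L\le0$, we have $\av T\le\mu N$. The momentum density per spin is bounded by the volume, so filling the lowest momenta gives, for small $\mu$,
\be
N\le CL^3/\kappa,\qquad \av T\le\mu N\le CL^3\kappa.\label{apriori}
\ee
Now fill a very large box with separated copies of $\Psi$. Conversely, cut the ground state of the large box into overlapping cubes and average over the position of the grid. The two comparisons give
\be
|\omega(\mu)-\kappa^3\Omega_L/L^3|\le C\mu^2/L.
\ee
It therefore suffices to prove, for fixed $L$ and every $\Gamma$ in a cube of side $L$, that
\be
\liminf_{\mu\to0}\frac{\Omega_L}\kappa\ge(L+6)^3w,\qquad
\limsup_{\mu\to0}\frac{\Omega_{L+6}}\kappa\le\mathcal F_U[\Gamma].\label{goal}
\ee

\subsection{Elimination of the high-energy modes}

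We start with the lower bound, and regard $\Psi$ as a state on all of space. Choose a smooth even function $u(\theta)\ge0$ whose support avoids $0$ and $\pi$, with $u<U$ on that support. Such functions approximate $U$ in $L^1$. Fix also a large number $M$. Constants $C$ may depend on $v$, $L$ and $u$, but not on $\mu$ or $M$. The symbol $o(\cdot)$ refers to $\mu\to0$ at fixed $M$.

Let $N_>(\Lambda)$ be the mean number of particles with $h>\Lambda$. Since $\int_0^\infty N_>\,d\Lambda=\av T$, there is a $\Lambda\in[\mu,M\mu]$ with
\be
\Lambda N_>\le C\kappa/\ln M.\label{pigeon}
\ee
Modes with $h\le\Lambda$ will be called low, and $P$ is the projection onto them. All other modes are called high. Define
\be
b_Q=\int_p c_{Q-p}c_p,
\ee
where the integral is over ordered pairs $(p,Q-p)$ of low momenta. We shall show that
\be
\Omega_L\ge\av{H_\Lambda}-\frac{C\kappa}{\ln M}-o(\kappa),\qquad
H_\Lambda=\int_{\epsilon(p)\le\Lambda}[\epsilon(p)-\mu]c_p^\dagger c_p+\int_Qu(Q)b_Q^\dagger b_Q.\label{single}
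\ee
Like the model of Ref.~\cite{MOV}, $H_\Lambda$ describes polarized fermions with a coupling that depends on the total momentum.

Choose a smooth $0\le\zeta(Q_\perp)\le1$, compactly supported in $(0,2)$, and a $\delta>0$ such that $u\le\zeta(U-2\delta)$. All total momenta below lie in the support of $\zeta$. By Eq.~(\ref{dual}) there is an antisymmetric $\tilde\psi_Q$, smooth in $(Q_x,Q_y)$, with $D_Q[\tilde\psi_Q]\ge U-\delta$. This inequality persists for $Q_z\ne0$, which only adds $Q_z^2/2$ to $K_Q$. Put $\psi_Q=\zeta\tilde\psi_Q$ and $t_Q=v\psi_Q$. By concavity,
\be
D_Q[\psi_Q]\ge\zeta(U-\delta).\label{Dlow}
\ee
By Eq.~(\ref{geom}), the momenta $p$ in $b_Q$ fill a volume of at most $C\Lambda^{3/2}$. This bounds the norm of the corresponding two-body operator, so
\be
\int_Qb_Q^\dagger b_Q\le C\Lambda^{3/2}N^2=O(\kappa).\label{pair}
\ee

Introduce the four-component pair field and its smeared version,
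\be
\mathcal A_Q(r)=\frac1{\sqrt2}\int_ke^{ik\cdot r}a_{Q/2-k}a_{Q/2+k},\qquad
A_Q[t]=\int d^3r\,t_Q(r)^\dagger\mathcal A_Q(r).
\ee
Then $V=\int_Q\int v\,\mathcal A_Q^\dagger\mathcal A_Q$. The positivity of $v(\mathcal A_Q-\psi_Qb_Q)^\dagger(\mathcal A_Q-\psi_Qb_Q)$ gives
\be
V\ge\int_Q\Big(2\re A_Q[t]^\dagger b_Q-\av{\psi_Q,v\psi_Q}b_Q^\dagger b_Q\Big).\label{square}
\ee
Let $\Lambda'=\mu^{3/4}$. We split $t=t^{(1)}+\dots+t^{(4)}$ according to the energies of its two particles, and estimate the linear term in Eq.~(\ref{square}) for each part.

\emph{(1) Both particles low.} The operator $A_Q[t^{(1)}]$ is the integral defining $b_Q$ with the extra factor $\av{t_Q,\Phi_{p,Q-p}}$. By Eq.~(\ref{geom}) this factor is $\av{t_Q,\Phi_Q}+O(\sqrt\Lambda)$. Estimating the error as in Eq.~(\ref{pair}), we obtain the contribution
\be
\int_Q2\re\av{t_Q,\Phi_Q}\av{b_Q^\dagger b_Q}+o(\kappa).
\ee

\emph{(2) Exactly one particle low.} In position space we bound the low field by Eq.~(\ref{pauli}). This gives $\int_Q\zeta^{-2}\|A_Q[t^{(2)}]\Psi\|^2\le C\Lambda N_>$. By the Cauchy--Schwarz inequality, the contribution is at least
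\be
-\delta\int_Q\zeta\av{b_Q^\dagger b_Q}-C\Lambda N_>.
\ee

\emph{(3) Both energies in $(\Lambda,\Lambda']$.} This term is an integral of $\av{\Phi_{kk'},t_{k+k'}}c_k^\dagger c_{k'}^\dagger c_{p'}c_p$ over two ordered pairs with the same total momentum. Equation (\ref{geom}) forces $q=k-p$ to satisfy $|q|\le C\sqrt{\Lambda'}$. The pairs stay away from collinearity, so the ordering conditions can be imposed with fixed smooth functions. The coefficient is then $F(k,k')F'(p,p')$, where $F$ and $F'$ are smooth, compactly supported, and independent of $\mu$ and $M$.

Expand $F$ and $F'$ in plane waves. The term becomes a superposition, of total weight at most $C$, of operators
\be
\int_{|q|\le C\sqrt{\Lambda'}}R_1(q)R_2(-q),\qquad
R_i(q)=\int_pe^{i(p+q)\cdot y_i-ip\cdot y_i'}c_{p+q}^\dagger c_p .
\ee
Here $p$ is low and $\epsilon(p+q)\in(\Lambda,\Lambda']$. No contraction arises in the reordering, because these two sets of modes are disjoint.

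Plancherel's theorem and Eq.~(\ref{pauli}) give $\int_q\|R_i^\dagger\Psi\|^2\le C\Lambda N_>$. Moreover $[R_i^\dagger,R_i]\le N$, since $R_i$ is the second quantization of an operator of norm at most one. Thus $\|R_2\Psi\|^2\le\|R_2^\dagger\Psi\|^2+N$. The absolute value of the contribution is at most
\be
C(\Lambda N_>+\Lambda'^{3/2}N)=C\Lambda N_>+o(\kappa).
\ee

\emph{(4) Both particles high, at least one above $\Lambda'$.} Put $\varphi=K^{-1}t^{(4)}$ and
\be
S_k=\sqrt2\int_{k'}\varphi(k,k')a_{k'}^\dagger b_{k+k'},
\ee
with the spin index of $k'$ summed. By antisymmetry the linear term equals $2\re\int_ka_k^\dagger h(k)S_k$. We add the kinetic energy of the high modes and complete the square. The sum is at least $-\int_kS_k^\dagger h(k)S_k$. After normal ordering, the expectation of this operator is
\be
-\int_Q\av{\varphi_Q,K_Q\varphi_Q}\av{b_Q^\dagger b_Q}+\mathcal X,
\ee
where $\av{\varphi_Q,K_Q\varphi_Q}\le\av{t_Q,K_Q^{-1}t_Q}$ and
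\be
\mathcal X=2\int_{k,k',k''}\varphi(k,k')^\dagger h(k)\varphi(k,k'')
\av{a_{k''}b_{k+k'}\Psi,\,a_{k'}b_{k+k''}\Psi}.
\ee

It remains to bound $\mathcal X$. The Fourier transform of $t$ is bounded, and $h\otimes1\le K$. Hence
\be
|h(k)^{1/2}\varphi(k,k')|\le C[\Lambda'+\epsilon(k)+\epsilon(k')]^{-1/2}.
\ee
A weighted Cauchy--Schwarz inequality, symmetric under $k'\leftrightarrow k''$, now gives
\be
|\mathcal X|\le C\int_{k,k',k''}
\frac{[\epsilon(k')/\epsilon(k'')]^{1/4}}{\Lambda'+\epsilon(k)+\epsilon(k'')}\,\|b_{k+k''}a_{k'}\Psi\|^2.\label{X}
\ee
The integral is still restricted to the region where $k+k'$ and $k+k''$ are total momenta of low pairs in the support of $\zeta$.

Fix $k'$ and $Q'=k+k''$. Then $k_z$ lies in an interval of length $4\sqrt\Lambda$, and $(k_x,k_y)$ lies in a disk of radius $2$. Near the two crossings of the circles $k_\perp=1$ and $k''_\perp=1$ we use the coordinates $y=k_\perp-1$ and $y'=k''_\perp-1$. There the in-plane integral is bounded by a constant times
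\be
\int\frac{|y'|^{-1/2}\,dy\,dy'}{\Lambda'+y^2+y'^2}=C\Lambda'^{-1/4}.
\ee
Away from the crossings the denominator is bounded below, and the integral is $O(1)$. For the $Q'$ integral we use Eq.~(\ref{pair}). Finally, $\int_{k'}\epsilon(k')^{1/4}\|a_{k'}\Psi\|^2\le N\mu^{1/4}$ by H\"older's inequality and Eq.~(\ref{apriori}). Altogether,
\be
|\mathcal X|\le C\Lambda^2N^3(\mu/\Lambda')^{1/4}=o(\kappa).
\ee

We now add the four contributions to Eq.~(\ref{square}). The coefficient of $b_Q^\dagger b_Q$ is at least $D_Q[\psi_Q]-\delta\zeta$, which is at least $u$ by Eq.~(\ref{Dlow}). The remaining errors, including $\mu N_>$, are bounded by $C\Lambda N_>+o(\kappa)$. With Eq.~(\ref{pigeon}), this proves Eq.~(\ref{single}).

\subsection{Reduction to planar gases}

We trace out the high modes and treat the low modes as scalar wave functions. The isometry $\phi\mapsto(\chi_\theta\phi)(x)$ into $L^2(d\theta\,d^3x)$ defines a joint measurement of $z=(\theta,X)$ for each particle. Let $\nu=\kappa\sum_i\delta_{z_i}$ be the resulting random measure. Its mass is bounded by Eq.~(\ref{apriori}).

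Let $s(X)\ge0$ be an even Schwartz approximation to the delta function, with $\int s=1$ and with $\hat s$ compactly supported. In this subsection, $o(\cdot)$ means that first $\mu\to0$ and then $s$ tends to the delta function. Set $\mathcal V(z,z')=u(\theta-\theta')(s*s)(X-X')$. Then
\be
\int_Qu\av{b_Q^\dagger b_Q}=\frac\kappa2\,\mathbb E\iint\mathcal V\,d\nu\,d\nu+o(\kappa).\label{dens}
\ee
To see this, note that the terms $i=j$ on the right are $O(\kappa^3N)$. Without them, both sides are expectations of $\frac12\int_{p,p',q}c_{p+q}^\dagger c_{p'-q}^\dagger c_{p'}c_p$ with a kernel inserted. On the left the kernel is $u(p+p')$ if the incoming and outgoing pairs have the same ordering, and zero otherwise. On the right it is $\hat s(q/\kappa)^2[u(\theta_p-\theta_{p'})+o(1)]$, by Eq.~(\ref{window}). On the support of $u$, Eq.~(\ref{geom}) shows that equal ordering implies $|q|\le C\sqrt\Lambda$, while opposite ordering keeps $|q|$ away from zero. The two-body operators therefore differ in norm by $o(\kappa^3)$. Since $N^2=O(\kappa^{-2})$, Eq.~(\ref{dens}) follows.

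Next we remove the fluctuations of $\nu$. Pass the gas through a beam splitter with reflection probability $\sigma=\sqrt\kappa$, and measure $z$ on the reflected particles only. Call the outcome $\xi$. Given $\xi$, the transmitted particles are in a fermionic state of the low modes. Its one-body density matrix satisfies $0\le\gamma_\xi\le P$, and $\mathbb E\gamma_\xi$ is $1-\sigma$ times the original one.

If both outputs are measured, the resulting measures $\nu_{\rm t}$ and $\nu_{\rm r}$ are distributed as an independent splitting of the points of $\nu$. For any function with $|g|\le1$ we therefore have
\be
\mathbb E\Big|\int g\,d\nu_{\rm t}-\frac{1-\sigma}\sigma\int g\,d\nu_{\rm r}\Big|^2\le\frac{\kappa^2N}\sigma=O(\sqrt\kappa).
\ee
The second integral is determined by $\xi$. The mean conditional variance of the first is thus $O(\sqrt\kappa)$.

The kernel $\mathcal V$ is an absolutely convergent superposition of products $g(z)\overline{g(z')}$ with $g=e^{i\ell\theta+iq\cdot X}$. In Eq.~(\ref{dens}) we may consequently replace $\nu$ by $\nu_{\rm t}$, and then $\nu_{\rm t}$ by its conditional mean $\nu_\xi$. This gives
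\be
\av{H_\Lambda}=\mathbb E\Big[\tr(\epsilon-\mu)\gamma_\xi+\frac\kappa2\iint\mathcal V\,d\nu_\xi\,d\nu_\xi\Big]+o(\kappa).\label{hartree}
\ee

For each $\xi$, express the operator $e^{-ie_\theta\cdot x}\chi_\theta\gamma_\xi\chi_\theta e^{ie_\theta\cdot x}$ in the variable $X$. Let $\Gamma_{\theta,Y}$ be $2\pi\kappa$ times its diagonal in the coordinate $Y$. Since $\gamma_\xi\le P$, the operator is bounded by the multiplier $\sup_{k_\parallel}P\chi_\theta^2$, which depends on $k_Y$ only. Equation (\ref{window}) then gives $0\le\Gamma_{\theta,Y}\le1+o(1)$. We also have $d\nu_\xi=n_\theta(X)\,d\theta\,d^3X/2\pi$.

Divide $\Gamma$ by $1+o(1)$ so that it obeys the Pauli constraint, and average it over translations with weight $s$. The averaging preserves the constraint and the kinetic energy, and it replaces $n$ by $s*n$. Call the result $\Gamma_\xi$. By Eqs.~(\ref{flat}) and (\ref{hartree}),
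\be
\av{H_\Lambda}=\kappa\,\mathbb E\,\mathcal F_u[\Gamma_\xi]+o(\kappa).
\ee

Finally we confine $\Gamma_\xi$ to a cube. Let $0\le g(X)\le1$ be smooth, equal to one on the original cube, and zero outside the concentric cube of side $L+2$. Expand $g$ in plane waves and use Eq.~(\ref{window}) and the continuity of the spinors. This yields
\be
\mathbb E\int(1-g)\,d\nu=\kappa\tr[P(1-g)P\gamma_\Psi]+o(1).
\ee
Because $(1-g)\gamma_\Psi=0$, each $P$ in the trace can be replaced by $1-P$. The right side is then at most $\kappa N_>+o(1)\le C/\ln M+o(1)$. The same bound holds for the mean mass of $\Gamma_\xi$ outside the cube of side $L+4$. Cutting $\Gamma_\xi$ to the cube of side $L+6$ and using Eq.~(\ref{single}), we obtain
\be
\liminf_{\mu\to0}\Omega_L/\kappa\ge(L+6)^3w[u]-C/\ln M.
\ee
Let $M\to\infty$, and then let $u\to U$ using Eq.~(\ref{lip}). This proves the first inequality in Eq.~(\ref{goal}).

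\subsection{Correlated trial state}

Take a $\Gamma$ of finite energy in a cube of side $L$. Project it onto $k_\parallel^2\le M$ and average it over translations with weight $s$. Neither step raises the kinetic energy. Both change $n$ arbitrarily little in $L^1$ and $L^2$. Indeed, the projection changes $\sqrt n$ by at most the square root of the density of the discarded diagonal block, and that density tends to zero in $L^2$ by the Lieb--Thirring inequality. We continue to call the regularized state $\Gamma$. Its mass outside the cube is arbitrarily small.

Let $\Gamma_\theta$ be the operator on three-dimensional space that acts as $\Gamma_{\theta,Y}$ on each plane. In the lower branch define
\be
\gamma=\int d\theta\,\gamma_\theta,\qquad
\gamma_\theta=\chi_\theta e^{ie_\theta\cdot x}\Gamma_\theta e^{-ie_\theta\cdot x}\chi_\theta.
\ee
Then $0\le\gamma\le\int d\theta\,\chi_\theta^2=1$. The kernel of $\gamma$ involves only energies $O(\mu)$ and momentum transfers $O(\kappa)$. Equations (\ref{flat}) and (\ref{window}) show that $\kappa^{-1}\tr(\epsilon-\mu)\gamma$ converges to the first term of Eq.~(\ref{F}), and that
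\be
2\pi\kappa\int_p\gamma_\theta(p+\kappa q,p)\longrightarrow\hat n_\theta(q).\label{nq}
\ee
Let $\Psi_0$ be a purification of the quasi-free state with density matrix $\gamma$. Its mean particle number is $N=O(1/\kappa)$.

We next build in the two-body correlations. Patch together near-minimizers of Eq.~(\ref{primal}) with a partition of unity in $Q$, using $\varphi=0$ near $Q_\perp=0$ and $Q_\perp=2$. This gives an antisymmetric $\varphi_Q$ that is smooth and compactly supported in $(Q,k)$. The expression in Eq.~(\ref{primal}) is convex in $\varphi$. Its value on $\varphi_Q$ is therefore arbitrarily close to $U$, except on an arbitrarily small set of angles, where it is at most $2\int v+1$.

Take an even function $f$ with $\hat f$ smooth and compactly supported and $\hat f(0)=1$. Define an anti-Hermitian two-body operator $\mathsf g$ by
\be
\mathsf g_Q=\ket{\eta_Q}\langle\varphi_Q|-\ket{\varphi_Q}\langle\eta_Q|,\qquad
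\eta_Q(r)=R^{-3}f(r/R)\Phi_Q(r).
\ee
As $R\to\infty$ we have $\av{\eta_Q,\Phi_Q}\to1$ and $\|\eta_Q\|_{H^1}\to0$, uniformly on the support of $\varphi$. Hence $\mathsf g_Q\Phi_Q\to-\varphi_Q$ in $H^1$, while $\mathsf g_Q\to0$ as an operator on $H^1$. It follows that $e^{\mathsf g_Q}\Phi_Q-\Phi_Q\to-\varphi_Q$ in $H^1$.

Fix a large $R$, independent of $\mu$, and put
\be
\tilde v=e^{-\mathsf g}(K+v)e^{\mathsf g}-K.
\ee
Apart from the momentum-conserving delta function, $\tilde v$ has a bounded continuous kernel in momentum space. Since $K\Phi_Q=0$ on the ring, its antisymmetrized forward element $\tilde U(\theta,\theta')$ is the expression in Eq.~(\ref{primal}) evaluated at $\Phi_Q-e^{\mathsf g_Q}\Phi_Q$. We can thus make $\sup_\theta\int d\theta'\,|\tilde U-U|$ as small as we wish.

The trial state is $e^G\Psi_0$, where $G$ is the second quantization of $\mathsf g$. All momenta in $G$ and in $\Psi_0$ lie in a fixed ball. We may therefore smear the field $a(x)$ with a fixed function, which makes it a bounded operator. The position-space kernel of $\mathsf g$ decays rapidly in the relative coordinates. For $n=2,3$ and $0\le t\le1$ define
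\be
m_n(t)^2=\sup\int d^3x\,\|a(x+y_1)\cdots a(x+y_n)e^{tG}\Psi_0\|^2,\label{mn}
\ee
where the supremum is over the displacements $y_i$ and the spins. The Pauli bound gives $m_n(0)^2=O(\mu^{n-1}N)$. After normal ordering, every term in the commutator of $n$ annihilators with $G$ has an integrable coefficient and ends with at least $n$ annihilators. Bounding the other fields by their norms and applying Gr\"onwall's inequality, we find $m_n(t)\le Cm_n(0)$.

Consider the pair amplitude $F_t(x,y)=e^{-tG}a(y)a(x)e^{tG}\Psi_0$. In its derivative, the fully contracted part of the commutator is $\mathsf gF_t$. The other terms end with three annihilators, so they are $O(m_3)$ in the norm defining $m_2$. Therefore
\be
F_t=e^{t\mathsf g}F_0+O(\mu\sqrt N).
\ee
Both $\av V$ and $d\av T/dt=\av{[T,G]}$ are bounded quadratic forms of $F_t$ in this norm. Using $\int_0^1e^{-t\mathsf g}[K,\mathsf g]e^{t\mathsf g}dt=e^{-\mathsf g}Ke^{\mathsf g}-K$, we obtain
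\be
\av{H-\mu N}_{e^G\Psi_0}=\tr(\epsilon-\mu)\gamma+\Big\langle\sum_{i<j}\tilde v_{ij}\Big\rangle_{\Psi_0}+O(\mu^{3/2}N).
\ee
The error is $O(\kappa^2)$. By Wick's theorem the interaction term is
\be
\frac12\int_{p,p',q}\tilde v_{\rm as}(p+q,p'-q;p,p')\,\gamma(p,p+q)\gamma(p',p'-q),
\ee
where $\tilde v_{\rm as}$ is the direct minus the exchange kernel. Here $|q|=O(\kappa)$ and $\int_p|\gamma_\theta(p,p+q)|\le\tr\gamma_\theta$. We may therefore replace the kernel by $\tilde U(\theta,\theta')$ with an error $o(\kappa)$. Equation (\ref{nq}) and dominated convergence then give
\be
\av{H-\mu N}_{e^G\Psi_0}=\kappa\,\mathcal F_{\tilde U}[\Gamma]+o(\kappa).
\ee

By Eq.~(\ref{nq}), an arbitrarily small fraction of the particles of $\Psi_0$ lies outside the cube of side $(L+4)/\kappa$. The unitary $e^G$ changes the mean number in any region by $O(m_2^2)=O(\mu N)$. Cutting the trial state to the cube of side $(L+6)/\kappa$ thus costs an arbitrarily small multiple of $\kappa$. Letting $\tilde U\to U$ and removing the regularization gives the second inequality in Eq.~(\ref{goal}). This completes the proof of Theorem 1.

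\section{Breakdown of the homogeneous Fermi sea}

In a homogeneous state it is best to fill a disk in each plane. Such states have minimal energy per unit volume
\be
w_{\rm hom}=\inf_{n_\theta\ge0}\int\frac{d\theta}{2\pi}\Big[2\pi n_\theta^2-n_\theta+\frac12n_\theta(Un)_\theta\Big]\ \ge\ w .
\ee
They include all uniform ferromagnetic and nematic deformations of the torus. Let $U_\ell=\int U(\theta)\cos(\ell\theta)\,d\theta/2\pi$. The normal, isotropic sea has $n_\theta=1/(4\pi+U_0)$ and
\be
w_{\rm iso}=-\frac1{2(4\pi+U_0)},\qquad e_{\rm iso}(\rho)=\Big(2\pi+\frac{U_0}2\Big)\rho^2.\label{iso}
\ee
For the contact T-matrix, with $g=8\pi a$, the expansion of $e_{\rm iso}$ begins with the terms $2\pi\rho^2+g\rho^2/4$ of Ref.~\cite{MOV}.

Since the homogeneous functional is quadratic, $w_{\rm hom}=w_{\rm iso}$ exactly when the Pomeranchuk condition $\inf_{\ell\ge1}U_\ell\ge-4\pi$ holds. The static susceptibility of a planar gas never exceeds $1/4\pi$. The strict inequality therefore makes the normal sea linearly stable at all wave vectors. This does not make it the ground state.

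\medskip\noindent\textbf{Theorem 2.} \emph{(a) If $\min_{\ell\ge1}U_\ell=-4\pi$, then $w<w_{\rm hom}$. The strict inequality persists for all nonnegative kernels in an $L^1$ neighborhood of $U$.}

\emph{(b) Given $v$, let $v_R(r)=R^{-2}v(r/R)$. For $v_R$ we have $w/w_{\rm iso}\to\infty$ as $R\to\infty$. For every large $R$ there is an open interval of couplings $\alpha\in(0,1)$ on which the potential $\alpha v_R$ satisfies both $\inf_{\ell\ge1}U_\ell>-4\pi$ and $w<w_{\rm hom}$.}
\medskip

By Theorem 1, these are statements about the true ground-state energy of $H$. For part (a) we construct a localized deformation of the normal sea, a droplet, that lowers the energy.

\subsection{Energy of a droplet}

The normal sea has planar Fermi energy $E_F=4\pi/(4\pi+U_0)$ and Fermi projection $\Pi$. A local deformation changes $\mathcal F_U$ by
\be
\Delta\mathcal F=\int\frac{d\theta}{2\pi}\int dY\,\tr(-\Delta-E_F)(\Gamma_{\theta,Y}-\Pi)+\frac12(\delta n,U\delta n).
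\ee
Both terms scale in the same way under dilations, so we may set $E_F=1$.

Consider first one plane and a small real Schwartz potential $W$. Let $\Pi_W$ be the projection onto $-\Delta+W<1$. We write it as a resolvent integral over the circle $|z|=1$. On this circle the kernel of $G_z=(-\Delta-z)^{-1}$ is a Hankel function, bounded by $Cr^{-1/2}e^{-r\,{\rm Im}\sqrt z}$. Hence $|W|^{1/2}G_z|W|^{1/2}$ is uniformly small in Hilbert--Schmidt norm, and the Born series converges.

Let $\rho_n[W]$ and $\tau_n[W]$ be the terms of order $n$ in the diagonals of $\Pi_W$ and of $(-\Delta+W-1)\Pi_W$. The contour integral for $\tau_n$ has an extra factor $z-1$. Integrating the kernel bound over the circle gives, for $n\ge1$,
\be
|\rho_n(x)|\le\frac{(C\|W\|_*)^n}{(1+|x|)^2},\qquad |\tau_n(x)|\le\frac{(C\|W\|_*)^n}{(1+|x|)^3},\label{born}
\ee
where $\|W\|_*=\sup(1+|x|)^6|W|$. Furthermore,
\be
\int\tau_n=\frac1n\int W\rho_{n-1},\qquad\rho_0=\frac1{4\pi}.\label{HF}
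\ee
For $n\ge2$ this follows from $\partial_zG_z=G_z^2$, cyclicity of the trace, and an integration by parts. For $n=1$ it follows from $G_z^2(x,x)=-1/(4\pi z)$.

To localize the deformation, take $\Gamma=j\Pi_Wj+j'\Pi j'$ with $j=\cos\beta$ and $j'=\sin\beta$. Here $\beta$ rises from $0$ to $\pi/2$, linearly in $\ln r$, between $r=r_0$ and $r=r_0^2$. Then $0\le\Gamma\le1$, and the density change is exactly $j^2\sum_{n\ge1}\rho_n$. The localization error is at most $C\int|\nabla\beta|^2=O(1/\ln r_0)$. By Eqs.~(\ref{born}) and (\ref{HF}), the kinetic cost tends as $r_0\to\infty$ to
\be
\sum_{n\ge1}\int\tau_n-\sum_{n\ge0}\int W\rho_n=-\sum_{n\ge1}\frac n{n+1}\int W\rho_n.
\ee

Now let $\ell$ be a channel with $U_\ell=-4\pi$. Apply this construction in every plane to the restriction of $\varepsilon W$, where $W_\theta(X)=\cos(\ell\theta)\phi(X)$ and $\phi$ is a real Schwartz function in three dimensions. Planes with very large $|Y|$ contribute negligibly and are left undeformed. We obtain droplets of bounded size whose energies approach
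\be
\Delta\mathcal F=-\sum_{n\ge1}\frac{n\,\varepsilon^{n+1}}{n+1}(W,\rho_n)+\frac12(\delta n,U\delta n),\qquad
\delta n=\sum_{n\ge1}\varepsilon^n\rho_n.\label{drop}
\ee
Disjoint droplets can be combined as $\sum_ij_i\Pi_{W_i}j_i+j'\Pi j'$ with $\sum_ij_i^2+j'^2=1$, and their energies add exactly. A cube of side $L$ holds a number of droplets proportional to $L^3$, while cutting at its boundary costs $O(L^2)$. It is therefore enough to make Eq.~(\ref{drop}) negative.

\subsection{Static fermion loops}

In a plane, $\rho_n(x)$ is the integral of $L_n\prod_j\hat W(q_j)e^{iq_j\cdot x}$ over the wave vectors. The loop $L_n$ depends on the points $p_0=0$ and $p_j=q_1+\dots+q_j$. For a smooth occupation function $f$, it is the integral over $d^2k/(2\pi)^2$ of the divided difference of $f$ at the energies $|k+p_j|^2$.

The Hermite--Genocchi formula writes this divided difference as $\int f^{(n)}(\sum_js_j|k+p_j|^2)\,ds$. The integral is over the simplex $s_j\ge0$, $\sum s_j=1$, whose volume is $1/n!$. We have
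\be
\sum_js_j|k+p_j|^2=|k+\bar p|^2+S(s),\qquad \bar p=\sum_js_jp_j,\qquad S(s)=\sum_js_j|p_j-\bar p|^2.
\ee
The $k$ integral thus equals $-f^{(n-1)}(S)/4\pi$. For a sharp Fermi energy $E$ this gives
\be
L_n=-\frac1{4\pi}(-\partial_E)^{n-1}\operatorname{vol}\{s:S(s)<E\}\label{loop}
\ee
as a distribution in $E$. The contour formula shows that $\rho_n$ is continuous in $E$. We may therefore set $E=1$ after integrating over the wave vectors in the cases below.

Suppose that all the points fit in a disk of radius less than one. Then $S<1$ on the whole simplex, so
\be
L_1=-1/4\pi,\qquad L_n=0\quad(n\ge2).\label{vanish}
\ee
This is the vanishing theorem of Ref.~\cite{FKST}.

We also need a case with $n=3$; it is consistent with the reduction of loops to triangles in Refs.~\cite{FKST,NM}. Let three of the points form an acute triangle of area $A$, with circumcenter $c$ and circumradius $r$ close to one. Let the fourth point $p_*$, with weight $s_*$, satisfy $d=r^2-|p_*-c|^2>0$. Then
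\be
S=r^2-s_*d-|\bar p-c|^2.
\ee
The affine map $s\mapsto(\bar p,s_*)$ has Jacobian $2A$, and $c$ lies inside the triangle. For $E$ near $r^2$ it follows that $\operatorname{vol}\{S>E\}=\pi(r^2-E)_+^2/(4Ad)$. Equation (\ref{loop}) becomes
\be
L_3=\frac{\Theta(r^2-E)}{8Ad},\label{acute}
\ee
where $\Theta$ is the step function.

\subsection{A droplet of negative energy}

Choose vectors $\mathbf a$ and $\mathbf b$ in the $xz$ plane so that $0$, $2\mathbf a$ and $2\mathbf a+\mathbf b$ form an isosceles triangle. Let its apex angle, at $0$, be $\pi/8$, and let its circumradius be $1+\eta$. For small $\eta>0$,
\be
|2\mathbf a|=|2\mathbf a+\mathbf b|=2(1+\eta)\cos\frac\pi{16}<2,\qquad
|\mathbf b|=2(1+\eta)\sin\frac\pi8<1.
\ee
Let $\hat\phi_0$ be an even sum of smooth nonnegative bumps at $\pm\mathbf a$ and $\pm\mathbf b$. Let $\hat\phi_1$ be such a sum at $\pm(2\mathbf a+\mathbf b)$. The widths are much smaller than $\eta$. Put $W_i=\cos(\ell\theta)\phi_i$ and $W=W_0+tW_1$.

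Restriction to a plane projects the wave vectors and cannot lengthen them. Equation (\ref{vanish}) therefore gives
\be
\rho_1[W]=-W/4\pi,\qquad \rho_2[W_0]=0,\qquad (W_0,\rho_3[W_0])=0.\label{three}
\ee
The first identity holds because all wave vectors are shorter than $2$. In the second, the three points lie at distance less than one from the middle point. In the third, the points form a closed polygon of length less than $4$, and a closed curve fits in a disk whose radius is a quarter of its length.

We claim that, in contrast,
\be
I=(W_1,\rho_3[W_0])>0.
\ee
The integral over $Y$ restores three-dimensional momentum conservation. Up to an overall sign, the three wave vectors of $W_0$ must then be close to $\mathbf a,\mathbf a,\mathbf b$ in some order. The order $\mathbf a,\mathbf b,\mathbf a$ gives a parallelogram with diagonals $2\mathbf a+\mathbf b$ and $\mathbf b$. It fits in a disk of radius less than one and does not contribute. The other two orders give our acute triangle, or its point reflection, together with the midpoint of one side.

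Projection onto the plane labelled by $\theta$ multiplies the $x$ components by $\cos\theta$. Take first $\eta=0$ and $\theta\ne0,\pi$. The projection moves every point of the circumcircle, except its two poles, strictly inside the unit disk about the projected center. An acute triangle has at most one vertex at a pole. After a small shift, the projected points therefore fit in a smaller disk.

By compactness, for small $\eta$ only angles close to $0$ and $\pi$ contribute to $I$. For these angles Eq.~(\ref{acute}) applies. The loop, the bumps and the angular factor $\cos^4(\ell\theta)$ are all nonnegative. Their product is strictly positive on an open set, where $r>1$. This proves $I>0$.

Since $U_\ell=-4\pi$, we have $U\rho_1=W$. The terms of order $\varepsilon^2$ in Eq.~(\ref{drop}) cancel, and
\be
\Delta\mathcal F=\frac{\varepsilon^3}3(W,\rho_2)+\varepsilon^4\Big[\frac14(W,\rho_3)+\frac12(\rho_2,U\rho_2)\Big]+O(\varepsilon^5).
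\ee
By Eq.~(\ref{three}), $\rho_2=O(t)$. By the same equation and cyclicity of the trace, $(W,\rho_3)=4tI+O(t^2)$. The square bracket is thus $tI+O(t^2)$, which is negative for small $t<0$. We fix such a $t$ and choose the sign of $\varepsilon$ so that the cubic term is not positive. Then $\Delta\mathcal F<0$ for small $|\varepsilon|$.

Hence $w<w_{\rm iso}=w_{\rm hom}$. Both $w$ and $w_{\rm hom}$ obey the continuity estimate (\ref{lip}), so the inequality persists in a neighborhood of $U$. This proves part (a).

\subsection{Potentials that reach the instability}

Let $U$ now belong to $v_R$. For $\pi/3\le\theta\le2\pi/3$ we have $1/4\le|\Phi_Q|^2\le2$, and so $\int v_R|\Phi_Q|^2\ge cR$. Equation (\ref{green}) gives
\be
\av{v_R\Phi_Q,K_Q^{-1}v_R\Phi_Q}\le C\iint\frac{v_R(r)v_R(r')}{|r-r'|}\le CR.
\ee
Taking $\psi$ to be a small fixed multiple of $\Phi_Q$ in Eq.~(\ref{dual}), we find $U\ge c'R$ at these angles. Hence $U_0\ge c''R$.

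At small angles the T-matrix is much smaller. Take $p=e_{-\theta/2}$, $p'=e_{\theta/2}$, and an even function $f$ with smooth, compactly supported Fourier transform. Define
\be
\varphi_+(r)=\int_kR^3\hat f(Rk)\,e^{i(k_0+k)\cdot r}\ket{\theta_{p+k}}\ket{\theta_{p'-k}},\qquad k_0=(p-p')/2.
\ee
Let $\varphi$ be the difference of $\varphi_+$ and its exchanged copy, divided by $\sqrt2$. Then $\varphi=f(r/R)\Phi_Q+O(1/R)$ uniformly, and $\av{\varphi,K\varphi}\le2\av{\varphi_+,K\varphi_+}$. Expanding $\epsilon$ about $p$ and $p'$ in Eq.~(\ref{primal}) gives, uniformly in $\theta$,
\be
\frac{U(\theta)}R\le\int\big(4|\partial_xf|^2+4|\partial_zf|^2+\theta^2|\partial_yf|^2+2v|1-f|^2\big)+O(1/R).
\ee
A logarithmic cutoff in the $xz$ plane, multiplied by a fixed cutoff in $y$, can equal one on the support of $v$ and have arbitrarily small $\int(|\partial_xf|^2+|\partial_zf|^2)$. We approximate it in $H^1$ by an admissible $f$. For every $\eta>0$ there is therefore a $\theta_0>0$ such that $U(\theta)\le\eta R$ for $|\theta|<\theta_0$ and all large $R$.

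Filling only an arc of length $\theta_0$ now gives
\be
\frac1{4|w|}\le\frac1{4|w_{\rm hom}|}\le\frac{4\pi^2}{\theta_0}+\frac{\eta R}2,
\qquad\text{whereas}\qquad \frac1{4|w_{\rm iso}|}\ge\frac{c''R}2 .
\ee
Since $\eta$ is arbitrary, $w/w_{\rm iso}\to\infty$. In addition $w_{\rm hom}<w_{\rm iso}$ for large $R$, so some $U_\ell<-4\pi$.

Fix such an $R$ and consider the potentials $\alpha v_R$. By Eq.~(\ref{primal}), $U(\theta)$ is concave and nondecreasing in $\alpha$, and lies between $0$ and $2\alpha\int v_R$. It is therefore Lipschitz in $\alpha$, uniformly in $\theta$. There is thus a first coupling $\alpha_P\in(0,1)$ at which $\inf_{\ell\ge1}U_\ell=-4\pi$. The infimum is attained because $U_\ell\to0$ as $\ell\to\infty$. Part (a) applies at $\alpha_P$, and hence on an interval just below it. This completes the proof of Theorem 2.

\section{Conclusions and outlook}

The repulsive Rashba Fermi gas has an exact single-branch description at low density. For every bounded, finite-range repulsion, the upper branch and all other high-energy modes enter the leading energy only through the function $U(\theta)$, and no cutoff survives. In the dilute limit this extends the second-order renormalization of Ref.~\cite{MOV} to arbitrary coupling, and from the normal state to the true ground state.

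Inserting the T-matrix into the energy of a homogeneous Fermi sea is not enough in general. Modulations on the scale of the Fermi wavelength lower the coefficient of $\rho^2$ before any linear instability occurs. At strong coupling the normal-state energy can be wrong by an arbitrarily large factor.

Our results concern the leading order in the density. They do not cover hard cores, or the metastable repulsive branch of a zero-range interaction. We have also not identified the optimal modulation, nor shown that it has long-range order. Finding the optimal pattern, and the coupling at which it first appears, is now a question about the density-independent functional (\ref{F}).

\end{document}
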